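\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Small sound waves in media with memory]{Global existence, blow-up and sharp decay for small nonlinear sound waves in media with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in which dimensions and for which parameters the Jordan--Moore--Gibson--Thompson equation with memory has global solutions for small data. For convex, exponentially fading kernels and data that are small in a sufficiently high Sobolev norm, this is the case if and only if $b>\tau c^2$, or $b=\tau c^2$ and $n\ge3$. Otherwise, arbitrarily small smooth data with compact support can blow up. For data that are also small in $L^1$, the exact range is $b\ge\tau c^2$ in every dimension, and we prove matching upper and lower bounds on the decay.
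\end{abstract}
\maketitle

\section{Introduction}

High-intensity ultrasound in a medium with thermal and molecular relaxation is described by the Jordan--Moore--Gibson--Thompson (JMGT) equation with memory,
\begin{equation}\label{eq}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^tg(t')\Delta\psi(t-t')\dd t'=(k\psi_t^2)_t\qquad\text{in }\R^n.
\end{equation}
The medium is called subcritical, critical or supercritical according as $\delta=b-\tau c^2$ is positive, zero or negative. Nikoli\'c and Said-Houari \cite{NS1} showed that in the subcritical case small solutions in $\R^3$ are global and decay polynomially. They conjectured that their rates are sharp. Their later papers \cite{NS2,NS3} cover $n\ge3$, and also the critical case for very regular data that are small in $L^1$.

We treat all dimensions and all values of $\delta$, and we prove the conjecture. For $k\neq0$ and the kernels of \cite{NS1}, the outcome is as follows.
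\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & data small in $H^s$ & data small in $H^s\cap L^1$\\ \hline
$b>\tau c^2$ & global, $n\ge1$ & global with sharp decay, $n\ge1$\\
$b=\tau c^2$ & global, $n\ge3$; blow-up, $n\le2$ & global with sharp decay, $n\ge1$\\
$b<\tau c^2$ & blow-up, $n\ge1$ & blow-up, $n\ge1$
\end{tabular}
\end{center}
Here ``blow-up'' means that some arbitrarily small data have a finite lifespan.

The following heuristic explains the table. Short waves travel at speed $\sqrt{b/\tau}$, and their amplitude grows along rays at the rate $k\psi_t/\tau-\delta/(2\tau b)$. When $\delta=0$, the outcome thus depends on the integral of $\psi_t$ along a ray. In one dimension a long, low plateau makes this integral large. In two dimensions the same is achieved by a long plane wave, which is slowed down by the memory, so that an oblique ray can stay on its crest. In three dimensions, dispersion allows only logarithmic growth.

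The paper is organized as follows. Section~\ref{S2} states the assumptions and discusses earlier work, and Section~\ref{S3} collects auxiliary inequalities. Section~\ref{S4} contains the energy estimate, Section~\ref{S5} the local theory, and Section~\ref{S6} global solvability in the subcritical case. Section~\ref{S7} deals with decay and with global solvability in the critical case. Blow-up is proved in Section~\ref{S8}.

The main result is Theorem~\ref{Tmain}. It combines the global existence results of Theorems~\ref{Tsub}, \ref{Tdecay} and \ref{Tcrit} with the blow-up result of Theorem~\ref{Tblow}. The sharpness of the decay rates is Theorem~\ref{Tsharp}.

\section{Problem setting and modeling}\label{S2}

In \eqref{eq}, $\psi$ is the real-valued acoustic velocity potential, $c>0$ the speed of sound, $\tau>0$ the thermal relaxation time, $\delta$ the sound diffusivity and $k\in\R$ the coefficient of nonlinearity; see \cite{J,NS1}. We assume $b>0$, normalize the friction coefficient to one as in \cite{NS1}, and prescribe
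\[(\psi,\psi_t,\psi_{tt})|_{t=0}=(\psi_0,\psi_1,\psi_2).\]

\subsection{Memory kernel}
Throughout, $g\in L^1(\R^+)$ is real and $c_g^2:=c^2-\int_0^\infty g>0$. We set
\[G(t)=\int_t^\infty g,\qquad \sigma=\sqrt{b/\tau},\qquad \mu(\omega)=\delta+\int_0^\infty g(t)\Big(\frac{\sin\omega t}{\omega}+\tau\cos\omega t\Big)\dd t.\]
We use the following conditions.
\begin{itemize}
\item[(S)] $\mu_0:=\inf_{\omega\ne0}\mu(\omega)>0$.
\item[(E)] $e^{\zeta t}g\in L^1(\R^+)$ for some $\zeta>0$.
\item[(C)] $\delta=0$, $\int_0^\infty g>0$, $\inf_{\omega\neq0}(1+\omega^2)\mu(\omega)>0$, and $e^{\zeta t}g$ is integrable and of bounded variation for some $\zeta>0$.
\end{itemize}
Since $\mu(\omega)\to\delta$ as $\omega\to\infty$, (S) forces $\delta>0$. Conversely, if $\delta>0$, then (S) holds for every nonnegative convex integrable kernel, however slowly it decays, because its sine and cosine transforms are nonnegative for $\omega>0$. It also holds for kernels of any sign with $\int(t+\tau)|g|<\delta$.

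We call $g$ \emph{standard} if $g\in W^{1,1}(\R^+)$ is nonnegative, convex, not identically zero, and $g'\le-\zeta_0g$ for some $\zeta_0>0$. These are the kernels of \cite{NS1}.

\begin{lemma}\label{Lstd}
A standard kernel is bounded. It satisfies {\rm(S)} and {\rm(E)} if $\delta>0$, and {\rm(C)} if $\delta=0$.
\end{lemma}
\begin{proof}
We have $g\le g(0)e^{-\zeta_0t}$, and an integration by parts gives $e^{\zeta t}g'\in L^1$ for $\zeta<\zeta_0$. Moreover,
\[\mu(\omega)=\delta+\frac1{\omega^2}\int_0^\infty(1-\cos\omega t)(-g')\dd t+\frac\tau\omega\int_0^\infty(-g')\sin\omega t\dd t.\]
The last term is nonnegative because $-g'$ is nonnegative and nonincreasing. The middle term is continuous and positive on $\R$, and asymptotic to $g(0)\omega^{-2}$ at infinity.
\end{proof}

\subsection{Previous work}
The linear equation with memory is studied in bounded domains in \cite{DLP}, and for nonconvex kernels in \cite{CLP,Z}. Its decay in $\R^n$, including the loss of regularity when $\delta=0$, is due to Bounadja and Said-Houari \cite{BS}.

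For the nonlinear equation, \cite[Theorems 6.2 and 7.1]{NS1} concern standard kernels, $\delta>0$, $n=3$ and, in the notation below, $s=2$. The papers \cite{NS2,NS3} add the term $(|\nabla\psi|^2)_t$, which we do not consider, and assume $n\ge3$. The critical result of \cite{NS3} requires $L^1$ smallness and a Sobolev index of at least $[3n/2]+5$. Without memory, Chen and Takeda \cite{CT} obtained global solutions in all dimensions, together with diffusion-wave profiles, for $\delta>0$ and small data in $H^s\cap L^1$. Also without memory, blow-up is known for $\delta=0$ and $n\le3$ \cite{CLPQ}, and on bounded domains \cite{NW}. By Theorem~\ref{Tcrit}, memory prevents blow-up of small data in $\R^3$.

Several of our tools are borrowed. Energy estimates with kernels of positive type go back to \cite{St,HN}. Letting the highest norm grow slowly is the standard response to regularity loss \cite{HK,NS3}. Moving the time derivative of the nonlinearity onto the Green function is used in low dimensions in \cite{CT}. In one dimension we combine a normal form \cite{Sh} with a gauge transformation \cite{HO}. The blow-up proof uses the test function method \cite{MP} with exponential weights in the spirit of \cite{YZ,CLPQ}.

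\section{Theoretical preliminaries and notation}\label{S3}

\subsection{Notation}
We write $\|\cdot\|$ for the $L^2$ norm, $\hat u(\xi)=\int e^{-ix\cdot\xi}u\dd x$, $r=|\xi|$, $\la r=1+|r|$, $D=-i\nabla$ and $\nabla^j=|D|^j$. A tilde denotes the Laplace transform, $*$ is convolution over $(0,t)$, and $e_\tau(t)=\tau^{-1}e^{-t/\tau}$. The positive constants $C$ (large) and $\kappa$ (small) may change from line to line. We set
\begin{gather*}
v=\psi_t,\qquad w=\psi_{tt},\qquad y=\psi+\tau v,\qquad F=kv^2,\qquad f=F_t=2kvw,\\
\Psi=(\nabla\psi,v,\nabla v,w),\qquad U=(y_t,\nabla y,\nabla v),\qquad |\Psi|_s=\|\Psi\|_{H^{s-1}}.
\end{gather*}
A subscript $0$ denotes the initial value. Only $\nabla\psi_0$ enters the problem. The norm $|\Psi_0|_2$ is equivalent to the initial energy norm of \cite{NS1}, and $U$ is the vector used there.

We call $s$ \emph{admissible} if $s\ge1$ and $s>n/2$. A \emph{solution} on $[0,T]$ is a distributional solution with $\Psi\in C([0,T];H^{s-1})$ for an admissible $s$. For almost every $\xi$ it satisfies
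\begin{equation}\label{ode}
\tau\hat w_t+\hat w+br^2\hat v+r^2\mathcal C\hat\psi=\hat f,\qquad\text{where }\mathcal Cu=c^2u-g*u.
\end{equation}

\subsection{Auxiliary inequalities}
\begin{lemma}\label{Lprod}
Let $q,\varpi$ be positive nondecreasing functions of $r$ with $q(2r)\le C_qq(r)$. Then, with a constant depending only on $C_q$ and $n$,
\[\|q\,\widehat{u_1u_2}\|\lesssim\|\hat u_1\|_{L^1}\|q\hat u_2\|+\|\hat u_2/\varpi\|_{L^1}\|q\varpi\hat u_1\|.\]
If the norm on the left is restricted to $r\ge R$, the $L^2$ norms on the right may be restricted to $r\ge R/2$.
\end{lemma}
\begin{proof}
Let $\xi=\xi'+\xi''$, with $\xi'$ and $\xi''$ the frequencies of $u_1$ and $u_2$. If $|\xi'|\le|\xi''|$, then $q(\xi)\le C_qq(\xi'')$. Otherwise $q(\xi)\le C_qq(\xi')\varpi(\xi')/\varpi(\xi'')$. Now apply Young's inequality.
\end{proof}
In particular, for admissible $s$ and $m\ge1$,
\begin{equation}\label{tame}
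\|vw\|_{H^{m-1}}\lesssim\|v\|_{H^s}\|w\|_{H^{m-1}}+\|w\|_{H^{s-1}}\|v\|_{H^m}.
\end{equation}

\begin{lemma}\label{Lstr}
Let $n=3$, $\nu>0$, and let $\hat h$ be supported in $r\le1$. Then
\[\int_0^T\|e^{\nu t\Delta}e^{\pm ic_gt|D|}h\|_{L^\infty}\dd t\lesssim\log(2+T)\|h\|.\]
\end{lemma}
\begin{proof}
Let $h_\varrho$ be the Littlewood--Paley pieces of $h$, with $\varrho\lesssim1$ dyadic. The kernel of the wave propagator localized to $r\sim\varrho$ is $O(\varrho^3(1+\varrho|t|)^{-1})$; see \cite[Chapter 8]{BCD}. The $TT^*$ argument and Young's inequality give
\[\|e^{\pm ic_gt|D|}h_\varrho\|_{L^2(0,T;L^\infty)}\lesssim\varrho\log^{1/2}(2+T)\|h_\varrho\|.\]
On such pieces, $e^{\nu t\Delta}$ has norm $O(e^{-\kappa\varrho^2t})$ in $L^\infty$ \cite[Lemma 2.4]{BCD}. Apply the Cauchy--Schwarz inequality in $t$ and then in $\varrho$, using $\sum_\varrho\min\{1,\varrho^2T\}\lesssim\log(2+T)$.
\end{proof}

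\section{A priori energy estimates}\label{S4}

Let $\delta_g=b-\tau c_g^2$ and $\beta=\delta_ge_\tau+e_\tau*G$. Then $\beta$ is bounded and $\beta'\in L^1$. From $z\tilde G=G(0)-\tilde g$ we obtain
\begin{equation}\label{beta}
\tilde\beta(z)=\frac{\delta_g+\tilde G(z)}{1+\tau z},\qquad\Re\tilde\beta(i\omega)=\frac{\mu(\omega)}{1+\tau^2\omega^2}.
\end{equation}

\begin{lemma}\label{Lpos}
Assume {\rm(S)}. For $\phi\in L^2(0,t)$ and $u=e_\tau*\phi$,
\[\Re\int_0^t(\beta*\phi)\bar\phi\ge\mu_0\Big(\frac\tau2|u(t)|^2+\int_0^t|u|^2\Big).\]
\end{lemma}
\begin{proof}
The function $\Re(\tilde\beta-\mu_0\tilde e_\tau)$ is harmonic in $\Re z>0$, and by \eqref{beta} it is nonnegative on $i\R\setminus\{0\}$. It tends to zero at infinity and is $o(1/|z|)$ at the origin. By the Phragm\'en--Lindel\"of theorem in the variable $1/z$, it is nonnegative. Plancherel's theorem on $\Re z=\varepsilon$, with $\varepsilon\to0$, gives $\Re\int_0^t(\beta*\phi)\bar\phi\ge\mu_0\Re\int_0^tu\bar\phi$. Finally, $\phi=u+\tau u'$ and $u(0)=0$.
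\end{proof}

\begin{proposition}\label{Pen}
Assume {\rm(S)}. For a solution on $[0,T]$, put
\[E=\sup_{[0,T]}|\Psi|_s,\qquad\mathcal D^2=\int_0^T\big(\|\nabla v\|_{H^{s-1}}^2+\|w\|_{H^{s-1}}^2\big)\dd t.\]
Then $E^2+\mathcal D^2\lesssim|\Psi_0|_s^2+E^3+E\mathcal D^2$, uniformly in $T$.
\end{proposition}
\begin{proof}
We have $g*\psi=G(0)\psi-G\psi_0-G*v$, and $v=u+\tau e_\tau\psi_1$ with $u=e_\tau*y_t$. Hence \eqref{ode} becomes
\[\hat y_{tt}+c_g^2r^2\hat y+r^2\beta*\hat y_t=\hat f-r^2\hat h,\qquad h=G\psi_0+\tau\beta\psi_1.\]
Multiply by $\varpi\overline{\hat y_t}$, where $\varpi=\max\{1,r\}^{2s-2}$, take real parts, integrate over $(0,t)\times\R^n$, and use Lemma~\ref{Lpos}. Since $G',\beta'\in L^1$, an integration by parts in time bounds the contribution of $h$ by $C|\Psi_0|_sE$. For the nonlinear term we write
\[\varpi\hat f\,\overline{\hat y_t}=\hat f\,\overline{\hat v}+(\varpi-1)\hat f\,\overline{\hat v}+\tau\varpi\hat f\,\overline{\hat w}.\]
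The first term contributes $O(E^3)$, because $\int fv\dd x=\frac{2k}3\frac{\mathrm d}{\mathrm dt}\int v^3\dd x$. The second is supported in $r\ge1$. Since $\|f\|_{H^{s-1}}\lesssim E\|w\|_{H^{s-1}}$ by \eqref{tame}, the second and third terms contribute $O(E\mathcal D^2)$. Therefore
\begin{equation}\label{en1}
\sup_{[0,T]}\|U\|_{H^{s-1}}^2+\int_0^T\|\nabla v\|_{H^{s-1}}^2\lesssim|\Psi_0|_sE+E^3+E\mathcal D^2.
\end{equation}
Next multiply \eqref{ode} by $\varpi\overline{\hat w}$, and use
\[\int_0^t(\mathcal C\hat\psi)\overline{\hat w}=\big[(\mathcal C\hat\psi)\overline{\hat v}\,\big]_0^t-\int_0^t(\mathcal C\hat v-g\hat\psi_0)\overline{\hat v}.\]
As $g\in L^1$ and $\nabla\psi=\nabla y-\tau\nabla v$, this bounds $\sup\|w\|^2_{H^{s-1}}+\int_0^T\|w\|_{H^{s-1}}^2$ by a multiple of the sum of the two sides of \eqref{en1}. Since $v=y_t-\tau w$, Young's inequality completes the proof.
\end{proof}

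\section{Local solvability of the JMGT equation with memory}\label{S5}

In this section the sign of $\delta$ is arbitrary. Let $K(t,r)$ be the function whose Laplace transform is $1/P$, where
\begin{gather*}
P(z)=\tau z^3+z^2+r^2(c^2+bz-\tilde g(z))=P_\circ(z)-r^2\big(\delta/\tau+\tilde g(z)\big),\\
P_\circ(z)=(1+\tau z)(z^2+\sigma^2r^2).
\end{gather*}
With primes denoting time derivatives, the solution of \eqref{ode} is
\begin{equation}\label{rep}
\begin{aligned}
\hat\psi&=(\tau K''+K'+br^2K)\hat\psi_0+\tau K'\hat\psi_1+K\hat y_t(0)+K*\hat f,\\
\hat v&=-r^2(\mathcal CK)\hat\psi_0+\tau K''\hat\psi_1+K'\hat y_t(0)+K'*\hat f,\\
\hat w&=-r^2(\mathcal CK')\hat\psi_0-(K''+br^2K'+r^2\mathcal CK)\hat\psi_1+K''\hat y_t(0)+K''*\hat f.
\end{aligned}
\end{equation}

\begin{proposition}\label{Ploc}
Let $s$ be admissible and $|\Psi_0|_s<\infty$.
\begin{itemize}
\item[(i)] There is a unique solution on a maximal interval $[0,T_*)$, and $T_*$ does not depend on $s$. If $T_*<\infty$, then $\sup_{t<T_*}|\Psi(t)|_s=\infty$.
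\item[(ii)] If the data of two solutions agree for $|x-x_0|<L$, then their time derivatives agree for $|x-x_0|<L-\sigma t$. This remains true if $\Psi$ is only in $C([0,T];H^{s-1}_{\rm loc})$.
\end{itemize}
\end{proposition}
\begin{proof}
The function $K_\circ=e_\tau*\frac{\sin\sigma rt}{\sigma r}$ has Laplace transform $1/P_\circ$ and satisfies $|\partial_t^jK_\circ|\le C_T\la r^{j-2}$ for $t\le T$ and $j\le2$. The Volterra equation
\[K=K_\circ+r^2K_\circ*\big(\tfrac\delta\tau K+g*K\big)\]
is solved by iteration, uniformly in $r$, and yields the same bounds for $K$. It also shows that the convolution kernels of $\partial_t^jK(t,|D|)$ are supported in $|x|\le\sigma t$, since this is true for $K_\circ$.

By \eqref{rep}, $|\hat\Psi(t)|\le C_T(|\hat\Psi_0|+\int_0^t|\hat f|)$. Part (i) follows from \eqref{tame}, the contraction principle and Gronwall's inequality.

For (ii), let $u=v^1-v^2$. By the support property, $u=kK''*((v^1+v^2)u)$ in the backward cone. Here $K''$ is bounded on $L^2$ and $v^1+v^2$ is locally bounded. Gronwall's inequality for the $L^2$ norms over the sections of the cone gives $u=0$.
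\end{proof}

\section{Global solvability in the subcritical case}\label{S6}

\begin{theorem}\label{Tsub}
Let $n\ge1$, let $s$ be admissible, and assume {\rm(S)}. If $|\Psi_0|_s$ is sufficiently small, then the solution is global and
\[\sup_{t\ge0}|\Psi(t)|_s^2+\int_0^\infty\big(\|\nabla v\|_{H^{s-1}}^2+\|w\|_{H^{s-1}}^2\big)\dd t\lesssim|\Psi_0|_s^2.\]
\end{theorem}
\begin{proof}
As long as $E$ is small, Proposition~\ref{Pen} gives $E^2+\mathcal D^2\lesssim|\Psi_0|_s^2$. The claim follows by continuity and Proposition~\ref{Ploc}(i).
\end{proof}

\section{Decay rates and global solvability in the critical case}\label{S7}

In this section we assume either (S) and (E), which we call the subcritical case, or (C). In both cases $\mu$ is continuous and positive on $\R$, and we put
\[\nu=\tfrac12\mu(0)=\tfrac12\Big(b-\tau c_g^2+\int_0^\infty tg(t)\dd t\Big).\]

\subsection{The linearized problem}

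\begin{proposition}\label{Plin}
There are $r_0\in(0,1)$ and $R\ge4$ with the following property. Let $\Omega=\{r\le r_0\}$ in the subcritical case, and $\Omega=\{r\le r_0\}\cup\{r\ge R\}$ in case {\rm(C)}. Every solution of \eqref{ode} can be written as
\begin{equation}\label{modes}
(r\hat\psi,\hat v,\hat w)=\sum_\pm(r/\lambda_\pm,\,1,\,\lambda_\pm)V_\pm+(\cR_0,\cR_1,\cR_2),
\end{equation}
where the sum is absent outside $\Omega$, $\partial_tV_\pm=\lambda_\pm V_\pm+m_\pm\hat f$ in $\Omega$, and
\begin{equation}\label{rem}
\cR:=|\cR_0|+\la r|\cR_1|+|\cR_2|\lesssim e^{-\kappa t}|\hat\Psi_0|+\int_0^te^{-\kappa(t-t')}|\hat f(t')|\dd t'.
\end{equation}
The functions $\lambda_\pm(r)$ and $m_\pm(r)$ satisfy the following.
\begin{itemize}
\item[(a)] For $r\le r_0$, we have $\lambda_\pm=\pm ic_gr-\nu r^2+O(r^3)$, $\Re\lambda_\pm\le-\kappa r^2$, $m_\pm=\frac12+O(r)$, and
\[V_\pm(0)=\tfrac12\big(\hat y_t(0)\pm ic_gr\hat y_0\big)+O(r|\hat U_0|).\]
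\item[(b)] In case {\rm(C)} and for $r\ge R$, we have $\lambda_\pm=\pm icr+\ell_\pm$, where
\[|\ell_\pm|+|\ell_\pm'|\lesssim r^{-1},\quad\Re\ell_\pm\le-\kappa r^{-2},\quad\lambda_\pm m_\pm=\tfrac1{2\tau}+O(r^{-1}),\quad|\lambda_\pm V_\pm(0)|\lesssim|\hat\Psi_0|.\]
\end{itemize}
\end{proposition}
\begin{proof}
Put $\Pi=c^2+bz-\tilde g$ and $B=c_g^2/z+\tilde\beta$. Then
\begin{equation}\label{fact}
\Pi=z(1+\tau z)B,\qquad P=z^2(1+\tau z)+r^2\Pi=z(1+\tau z)(z+r^2B).
\end{equation}
By \eqref{beta} and the minimum principle, $\Re\tilde\beta>0$ for $\Re z\ge0$. As $\Pi(0)=c_g^2$, neither $\Pi$ nor, for $r>0$, $P$ vanishes there. Choose $0<\varepsilon<\frac14\min\{\zeta,1/\tau\}$ so small that $|\Pi|\gtrsim\la z$ on $\mathbb H=\{\Re z\ge-\varepsilon\}$ and, if $\delta>0$, that $\varepsilon<\delta/(4\tau b)$. On $\mathbb H$, with $d=\min_\pm|z\mp i\sigma r|$, we have $|P_\circ|\simeq\la z(|z|+r)d$ and $|P-P_\circ|\lesssim r^2$.

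\emph{Small $r$.} If $z\in\mathbb H$ and $|z|\ge\varepsilon/2$, then $|r^2\Pi|\le\frac12|z^2(1+\tau z)|$. So $|P|\gtrsim|P_\circ|$ on $\partial\mathbb H$, and by Rouch\'e's theorem $P$ has exactly two zeros $\lambda_\pm$ in $\mathbb H$. They solve $z=\pm ir\sqrt{zB(z)}$, where $zB=c_g^2+2\nu z+O(z^2)$. This gives the expansion in (a), and $P'(\lambda_\pm)=2\lambda_\pm+O(r^2)$.

\emph{Large $r$.} For a large constant $L$, we have $|P|\ge\frac12|P_\circ|$ where $|z|\ge L$ and $d\ge L$. Where $|z|\le L$, we have $P=r^2\Pi+O(1)$. Where $d\le L$, the Riemann--Lebesgue lemma gives
\[P=-2br^2\big(z\mp i\sigma r+\delta/(2\tau b)+o(1)\big)\qquad(r\to\infty).\]
So again $|P|\gtrsim|P_\circ|$ on $\partial\mathbb H$. If $\delta>0$, there are no zeros in $\mathbb H$. If $\delta=0$, there are two simple zeros $\lambda_\pm=\pm icr+o(1)$.

In case (C), $|\tilde g|+|\tilde g'|\lesssim\la z^{-1}$ on $\mathbb H$, by bounded variation and Cauchy's estimate. For $\lambda=\lambda_\pm$ we obtain
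\[\ell_\pm=\frac{r^2\tilde g(\lambda)}{(1+\tau\lambda)(\lambda\pm icr)}=O(r^{-1}),\qquad P'(\lambda)=2\tau\lambda^2+O(r),\]
and $\mathrm d\lambda/\mathrm dr=-2r\Pi(\lambda)/P'(\lambda)=\pm ic+O(r^{-1})$. The real part of $\lambda+r^2B(\lambda)=0$ gives $r^2|\Re\tilde\beta(\lambda)|\lesssim|\Re\lambda|$. Since $|\tilde\beta'|\lesssim r^{-2}$ near $\lambda$, it follows that
\[r^{-2}\lesssim\mu(\Im\lambda)\lesssim r^2\Re\tilde\beta(i\Im\lambda)\lesssim|\Re\lambda|=-\Re\lambda.\]

\emph{Intermediate $r$.} Having fixed $r_0$ and $R$, we decrease $\varepsilon$ in the range $r_0\le r\le R$. By compactness, $P$ then has no zeros in $\mathbb H$, and $|P|\gtrsim|P_\circ|$ on $\partial\mathbb H$.

For $j\le2$, the function $\partial_t^j(K-K_\circ)$ is the inverse Laplace transform of $z^j(1/P-1/P_\circ)=O(|z|^{j-6})$. Move the contour to $\partial\mathbb H$. The residues of $1/P_\circ$ cancel the oscillating part of $K_\circ$, and the rest of $K_\circ$ is $\tau e^{-t/\tau}/(1+\tau^2\sigma^2r^2)$. The integral over $\partial\mathbb H$ is bounded by a multiple of
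\[e^{-\varepsilon t}\int_\R\frac{r^2\la\omega^{j-2}\dd\omega}{(\la\omega+r)^2\la{|\omega|-\sigma r}^2}\lesssim\la r^{j-2}e^{-\varepsilon t}.\]
Hence, with the sum absent outside $\Omega$,
\[\partial_t^jK=\sum_\pm\frac{\lambda_\pm^je^{\lambda_\pm t}}{P'(\lambda_\pm)}+O\big(\la r^{j-2}e^{-\kappa t}\big),\qquad j=0,1,2.\]
Insert this into \eqref{rep}. Use $\mathcal Ce^{\lambda t}=(c^2-\tilde g(\lambda))e^{\lambda t}+O(e^{-\zeta t})$, the bound $r^2/|P'(\lambda_\pm)|\lesssim\min\{r,1\}$, and the identity
\[-r^2(c^2-\tilde g(\lambda_\pm))=\lambda_\pm(\tau\lambda_\pm^2+\lambda_\pm+br^2).\]
We obtain \eqref{modes} and \eqref{rem} with $m_\pm=\lambda_\pm/P'(\lambda_\pm)$ and
\[V_\pm(0)=m_\pm\big[(\tau\lambda_\pm^2+\lambda_\pm+br^2)\hat\psi_0+\tau\lambda_\pm\hat\psi_1+\hat y_t(0)\big].\]
By the same identity, the coefficient $\tau\lambda_\pm^2+\lambda_\pm+br^2$ is $O(r)$ for $r\ge R$. The remaining assertions in (a) and (b) follow.
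\end{proof}

\subsection{The nonlinear problem}

\begin{theorem}\label{Tdecay}
Let $n\ge1$ and $J\ge0$. Assume either {\rm(S)}, {\rm(E)}, $s>n/2$ and $s\ge J+1$, or {\rm(C)} and $s>\max\{n/2+2+2J,\,3\}$. If $\Lambda=|\Psi_0|_s+\|U_0\|_{L^1}$ is sufficiently small, then the solution is global, and for $0\le j\le J$
\[\|\nabla^j\Psi(t)\|\lesssim\Lambda(1+t)^{-\frac n4-\frac j2},\qquad\|\nabla^jw(t)\|\lesssim\Lambda(1+t)^{-\frac n4-\frac j2-\frac12}.\]
\end{theorem}

\begin{theorem}\label{Tcrit}
Assume {\rm(C)}, $n\ge3$, $s>n/2+2$ and $\eta>0$. If $\Lambda=|\Psi_0|_s$ is sufficiently small, then the solution is global and $\sup_{t\ge0}|\Psi(t)|_{s-\eta}\lesssim\Lambda$.
\end{theorem}

We prove both theorems together. Put $p=n/2$ for Theorem~\ref{Tdecay}, and $p=J=0$ for Theorem~\ref{Tcrit}. Let $\theta=\theta(t)=(1+t)^{-1/2}$. In the subcritical case, set $N=s$ and
\[q=\theta^{-p-1}(1+r/\theta)^{s-1}.\]
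In case (C), fix $\eta\in(0,1)$ so small that $s-\eta>\max\{n/2+2+2J,3\}$, set $N=s-1-p-\eta$, and let
\[q=\theta^{-p-1}\big(1+\min\{r,1\}/\theta\big)^{N-1}(1+\theta r)^{s-1}.\]
Then $N>1+2J$ and $p+N>\max\{n/2+1,2\}$ in case (C). With $q_1=(\theta+r)q$, we have
\begin{gather*}
q_1\simeq\theta^{-p}(1+r/\theta)^N\quad\text{for }r\le1,\\
q\simeq q^\sharp:=\theta^\eta(\theta^{-1}+r)^{s-1}\quad\text{for }r\ge r_0/2\text{ in case (C)}.
\end{gather*}
Both $q$ and $q_1$ satisfy the hypothesis of Lemma~\ref{Lprod} uniformly in $t$. Moreover, $q(0)\simeq\la r^{s-1}$ and $q(t)\lesssim(1+t-t')^Cq(t')$ for $t'\le t$. For $T<T_*$, define
\[\cN(t)=\|q_1\la r^{-1}\hat\Psi(t)\|+\|q\hat w(t)\|,\qquad\cM=\Lambda+\sup_{[0,T]}\cN.\]
We shall show that, if $\cM$ is small, then
\begin{equation}\label{boot}
\cN(t)\lesssim\Lambda+\cM^2\qquad(0\le t\le T).
\end{equation}
By continuity this gives $\cM\lesssim\Lambda$, and $T_*=\infty$ by Proposition~\ref{Ploc}. The stated bounds then follow, since $q_1/\la r\gtrsim\theta q$ and $q\gtrsim\theta^{-p-1-j}r^j$ for $j\le J$. In case (C) we also have $q_1/\la r\gtrsim\la r^{s-1-\eta}$, so that
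\begin{equation}\label{bdd}
\sup_{t\geq0}|\Psi(t)|_{s-\eta}\lesssim\Lambda
\end{equation}
under the hypotheses of either theorem.

\medskip\noindent\textbf{Step 1: the nonlinear terms.}
Let $\vartheta=1$ if $n=1$, $\vartheta=3/2$ if $(n,p)=(3,0)$, and $\vartheta=2$ otherwise. We claim that
\begin{equation}\label{wts}
\|1/q_1\|\lesssim\theta^\vartheta,\qquad\text{and in case (C)}\quad\|1/(\la rq)\|\lesssim\theta^2.
\end{equation}
In the subcritical case the first norm is $C\theta^n$. In case (C), the region $r\ge1$ contributes to either norm at most $C\theta^{p+N}\max\{1,\theta^{1-n/2}\}\log(2/\theta)\lesssim\theta^2$. On $r\le1$, the first norm is $O(\theta^{p+n/2})$ if $n\le2$ or $p=0$, because then $N>n/2$. Otherwise it is $O(\theta^{p+1})$. The second norm on $r\le1$ is $O(\theta^{p+1})$, which suffices if $p\ge1$. In the remaining cases $N-1>n/2$, and it is $O(\theta^{p+1+n/2})$. This proves \eqref{wts}.

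By the Cauchy--Schwarz inequality, $\|\hat v\|_{L^1}+\|\hat w/(\theta+r)\|_{L^1}\lesssim\theta^\vartheta\cM$. Lemma~\ref{Lprod} and \eqref{rem} now give
\begin{equation}\label{nl}
\|q\hat f\|+\|q_1\hat F\|\lesssim\theta^\vartheta\cM^2,\qquad\|F\|_{L^1}\lesssim\theta^{2p}\cM^2,\qquad\|q\cR\|\lesssim\theta(\Lambda+\cM^2).
\end{equation}

\medskip\noindent\textbf{Step 2: low frequencies.}
All norms in this step are taken over $r\le r_0$. Put $I_\pm=\int_0^te^{\lambda_\pm(t-t')}\hat F(t')\dd t'$ and $Z_0=\psi_1+\tau\psi_2-k\psi_1^2$. Since $f=F_t$, an integration by parts and Proposition~\ref{Plin}(a) give
\begin{equation}\label{low}
\begin{aligned}
V_\pm={}&\tfrac12e^{(\pm ic_gr-\nu r^2)t}\big(\hat Z_0\pm ic_gr\hat y_0\big)+m_\pm\hat F+\lambda_\pm m_\pm I_\pm\\
&+O\big(re^{-\kappa r^2t}\big)\big(|\hat U_0|+|\hat F(0)|\big).
\end{aligned}
\end{equation}
The function $|\hat U_0|+|\hat F(0)|$ is $O(\Lambda)$ in $L^\infty$ if $p=n/2$, and in $L^2$ if $p=0$. So the terms containing the data are $O(\Lambda)$ in the norm $\|q_1\cdot\|$. Splitting $I_\pm$ at $t/2$ and using \eqref{nl}, we find
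\begin{equation}\label{I}
\|q_1rI_\pm\|\lesssim\cM^2\Big(\theta^{1+\frac n2-p}\int_0^{t/2}\theta(t')^{2p}\dd t'+\theta^\vartheta\int_{t/2}^t\la{t-t'}^{-\frac12}\dd t'\Big)\lesssim\theta^\iota\cM^2,
\end{equation}
where $\iota=0$ for $n=1$ and $\iota=1/2$ for $n\ge2$. Hence $\|q_1V_\pm\|\lesssim\Lambda+\cM^2$. Together with \eqref{modes} and \eqref{nl}, this proves \eqref{boot} in the subcritical case.

From now on we assume (C). Let $\chi$ be a smooth radial cutoff, equal to $1$ for $r\le r_0/2$ and supported in $r\le r_0$. Put $v^\flat=\chi(D)v$, and define the diffusion wave $v^0$ by
\[\hat v^0=\chi e^{-\nu r^2t}\big(\cos(c_grt)\hat Z_0-c_gr\sin(c_grt)\hat y_0\big).\]
By \eqref{wts}--\eqref{I} and the bound $\|\hat F\|_{L^1}\lesssim\|\hat v\|_{L^1}^2$,
\begin{equation}\label{app}
\Big\|\hat v^\flat-\hat v^0-\chi\sum_\pm\lambda_\pm m_\pm I_\pm\Big\|_{L^1}\lesssim\theta^2\cM,\qquad\|\chi rI_\pm\|_{L^1}\lesssim\theta^{\vartheta+\iota}\cM^2.
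\end{equation}

\medskip\noindent\textbf{Step 3: high frequencies for $n\ge2$.}
Write $\|u\|_\sharp=\|q^\sharp\hat u\|$. Up to a power of $\theta$, this is the $H^{s-1}$ norm of $u(\theta\,\cdot)$. So multiplication by a function in $W^{m,\infty}$, with $m\ge s$ an integer, is bounded for $\|\cdot\|_\sharp$ uniformly in $t$. For functions with frequencies in $r\le1$, Bernstein's inequality bounds every $W^{m,\infty}$ norm by the $L^\infty$ norm. Since $\theta(t)^{-1}\le\theta(t')^{-1}+\sqrt{t-t'}$, we also have
\begin{equation}\label{prop}
q^\sharp(t)\,e^{-\kappa(t-t')/\la r^2}\la r^{-j}\lesssim\big(\theta(t)/\theta(t')\big)^\eta\la{t-t'}^{-j/2}q^\sharp(t'),\qquad j=0,1.
\end{equation}
Define $\hat W_\pm=1_{r\ge R}\lambda_\pm V_\pm$ and $\hat w^\sharp=1_{r\ge2}\hat w$, and let $\mathcal W=\|W_+\|_\sharp+\|W_-\|_\sharp$. By \eqref{modes} and \eqref{nl},
\begin{equation}\label{hi}
\|q\hat\Psi\|_{L^2(r>r_0)}\lesssim\mathcal W+\theta(\Lambda+\cM^2),\qquad\|w^\sharp-W_+-W_-\|_\sharp\lesssim\theta\cM.
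\end{equation}
It remains to prove $\mathcal W\lesssim\Lambda+\cM^2$.

For $r\ge R$, the Fourier transform of $f$ agrees with that of $2kv^\flat w^\sharp+2k(v-v^\flat)w$. By \eqref{wts},
\begin{equation}\label{vhi}
\|\hat v-\hat v^\flat\|_{L^1}+\|\hat w/\la r\|_{L^1}\lesssim\theta^2\cM.
\end{equation}
So Lemma~\ref{Lprod} with $\varpi=\la r$ gives
\begin{equation}\label{easy}
\|q\,\widehat{(v-v^\flat)w}\|_{L^2(r\ge R)}\lesssim\theta^2\cM\,\|q\hat\Psi\|_{L^2(r\ge2)}.
\end{equation}
Put $A=\|v^\flat\|_{L^\infty}+\theta^2\cM$. For $n\ge2$,
\begin{equation}\label{log}
\int_0^tA\lesssim\cM\log(2+t).
\end{equation}
This is immediate if $\vartheta=2$. If $(n,p)=(3,0)$, it follows from \eqref{app} and Lemma~\ref{Lstr}. Summing over dyadic time intervals, we deduce $\int_0^TA\theta^{1-\eta}\lesssim\cM$. Duhamel's formula and \eqref{prop}--\eqref{easy} show that $X=\theta^{-\eta}\mathcal W$ satisfies
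\[X(t)\lesssim\Lambda+\int_0^tA\big(X+\theta^{1-\eta}\cM\big)\lesssim\Lambda+\cM^2+\int_0^tAX.\]
By Gronwall's inequality and \eqref{log}, $X\lesssim(\Lambda+\cM^2)(2+t)^{C\cM}$. If $C\cM\le\eta/2$, this gives $\mathcal W\lesssim\Lambda+\cM^2$.

\medskip\noindent\textbf{Step 4: high frequencies for $n=1$.}
Now we only have $\|v^\flat\|_{L^\infty}\lesssim\theta\cM$, so \eqref{log} is not available. We use instead that long and short waves have different speeds.

Interchange the labels $\pm$ for $\xi<0$. Then $\lambda_\pm=\pm ic_g\xi+O(\xi^2)$ for $r\le r_0$, and $\lambda_\pm=\pm ic\xi+\ell_\pm(\xi)$ for $r\ge R$. Extend $\ell_\pm$ to $[-R,R]$ by linear interpolation. On all of $\R$ we then have $|\ell_\pm|+|\ell_\pm'|\lesssim\la\xi^{-1}$ and $\Re\ell_\pm\le-\kappa\la\xi^{-2}$. Let
\[\cL_\pm=\partial_t\mp c\partial_x-\ell_\pm(D).\]
Solving \eqref{modes} for $V_\pm$ shows that $\mathcal W\lesssim\cM$.

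We write $h\equiv0$, and call $h$ negligible, if $h=h_1+h_2$ with
\[\|h_1\|_\sharp\lesssim\theta^2\cM^2,\qquad\|\la Dh_2\|_\sharp\lesssim\theta\cM^2.\]
This property is preserved by bounded Fourier multipliers and by multiplication by functions that are bounded with all $x$-derivatives. By \eqref{prop} and Duhamel's formula,
\begin{equation}\label{negl}
\cL_\pm u\equiv0\quad\Longrightarrow\quad\|u(t)\|_\sharp\lesssim\|u(0)\|_\sharp+\cM^2.
\end{equation}
The function $\cL_\pm W_\pm$ is obtained from $f$ by the multiplier $1_{r\ge R}\lambda_\pm m_\pm=\frac1{2\tau}+O(\la\xi^{-1})$. Hence \eqref{hi} and \eqref{easy} give
\[\cL_\pm W_\pm\equiv\frac k\tau v^\flat(W_++W_-),\qquad\|\cL_\pm W_\pm\|_\sharp\lesssim\theta\cM^2.\]
We estimate $W_+$; the argument for $W_-$ is symmetric.

\emph{Removing $v^\flat W_-$.} Let $Y=\partial_x^{-1}W_-$, so that $\|\la DY\|_\sharp\lesssim\cM$. We have
\[(\partial_t-c\partial_x)Y=-2cW_-+\ell_-(D)Y+\partial_x^{-1}\cL_-W_-.\]
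Since $v^\flat$ and $v^\flat_t$ are $O(\theta\cM)$, it follows that $v^\flat Y\equiv0$ and $\cL_+(v^\flat Y)\equiv-2cv^\flat W_-$. Thus $W=W_++\frac k{2c\tau}v^\flat Y$ satisfies
\begin{equation}\label{W}
\cL_+W\equiv\frac k\tau v^\flat W,\qquad\|W-W_+\|_\sharp\lesssim\cM^2.
\end{equation}

\emph{Removing $v^\flat W$.} We have $v^0=u_++u_-$, where
\[u_\pm(t,x)=\tfrac12\big[e^{\nu t\partial_x^2}\chi(D)(Z_0\pm c_gy_0')\big](x\pm c_gt).\]
Since $c_g<c$, we may assume that $r_0$ was chosen so that $|\lambda_\pm-ic\xi|\gtrsim|\xi|$ for $r\le r_0$. Define
\[a=\sum_\pm\frac1{\pm c_g-c}\int_{-\infty}^xu_\pm\dd x'+\mathcal F^{-1}\Big[\chi\sum_\pm\frac{\lambda_\pm m_\pm}{\lambda_\pm-ic\xi}I_\pm\Big].\]
The function $a$ has frequencies in $r\le r_0$, and
\begin{equation}\label{a}
\|a\|_{L^\infty}+\theta^{-\frac12}\|a_x\|+\theta^{-\frac32}\|a_{xx}\|+\theta^{-2}\|a_t-ca_x-v^\flat\|_{L^\infty}\lesssim\cM.
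\end{equation}
The first of these bounds follows from $\|u_\pm\|_{L^1}\lesssim\Lambda$ and
\[\|\chi I_\pm\|_{L^1}\lesssim\cM^2\int_0^t\la{t-t'}^{-1/2}\theta(t')\dd t'\lesssim\cM^2.\]
The second and third follow from the heat kernel bounds for $u_\pm$ and from \eqref{I}. For the fourth, note that
\[(\partial_t-c\partial_x)\int_{-\infty}^xu_\pm=(\pm c_g-c)u_\pm+\nu\partial_xu_\pm,\qquad(\partial_t-ic\xi)I_\pm=(\lambda_\pm-ic\xi)I_\pm+\hat F.\]
Then use \eqref{app}, $\|\partial_xu_\pm\|_{L^\infty}\lesssim\theta^2\Lambda$ and $\|\hat F\|_{L^1}\lesssim\theta^2\cM^2$.

Let $\phi=e^{-ka/\tau}$. Both $\phi$ and $1/\phi$ are bounded with all $x$-derivatives. By \eqref{W} and \eqref{a},
\[\cL_+(\phi W)=\phi\cL_+W-\frac k\tau\phi(a_t-ca_x)W+[\phi,\ell_+(D)]W\equiv[\phi,\ell_+(D)]W.\]
We have $|\ell_+(\xi)-\ell_+(\xi-\xi')|\lesssim|\xi'|\la{\xi'}/\la\xi$ and $q^\sharp(\xi)\lesssim\la{\xi'}^{s-1}q^\sharp(\xi-\xi')$. Young's inequality therefore gives
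\[\|\la D[\phi,\ell_+(D)]W\|_\sharp\lesssim\|\la\xi^s\widehat{\phi_x}\|_{L^1}\|W\|_\sharp\lesssim\big(\theta^{\frac12}\|\phi_x\|+\theta^{-\frac12}\|\phi_{xx}\|_{H^s}\big)\cM\lesssim\theta\cM^2.\]
Here we split the $L^1$ norm at $|\xi|=\theta$, and used \eqref{a} together with its consequence $\|a_x\|_{L^\infty}\lesssim\theta\cM$. To justify the Fourier computation, replace $\phi$ by $\chi(\varepsilon x)\phi$, whose derivative tends to $\phi_x$ in every $H^m$.

Thus $\cL_+(\phi W)\equiv0$, and \eqref{negl} and \eqref{W} give $\|W_+\|_\sharp\lesssim\Lambda+\cM^2$. This proves \eqref{boot}, and with it Theorems~\ref{Tdecay} and \ref{Tcrit}.\qed

\subsection{Optimality of the decay rates}

\begin{theorem}\label{Tsharp}
In the setting of Theorem~\ref{Tdecay}, let $M=\int_{\R^n}(\psi_1+\tau\psi_2-k\psi_1^2)\dd x$. If $M\ne0$, then for $0\le j\le J$ and large $t$,
\[\|\nabla^jU(t)\|\simeq\|\nabla^jv(t)\|\simeq t^{-\frac n4-\frac j2},\qquad\|\nabla^jw(t)\|\simeq t^{-\frac n4-\frac j2-\frac12},\]
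with constants that depend on the data. If $n\ge2$, then for any $M$,
\[\big\|\hat v(t)-Me^{-\nu r^2t}\cos(c_grt)\big\|=o(t^{-n/4}).\]
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{Tdecay}. Let $0<\alpha\le r_0$ and $M'=\int\nabla y_0\dd x\in\R^n$. On the ball $r\le\alpha\theta$, \eqref{nl} gives $|\hat F|\lesssim\theta^n$ and $r|I_\pm|\lesssim\alpha$. Since $\hat Z_0$ and $\widehat{\nabla y_0}$ are continuous, \eqref{low} yields, uniformly on this ball as $t\to\infty$,
\[V_\pm=\tfrac12e^{\pm ic_grt}\big(M\pm c_g\,\xi\cdot M'/r\big)+O(\alpha)+o(1).\]
By \eqref{modes}, the real parts of $\hat v-\cR_1$, $c_g(r\hat\psi-\cR_0)$ and $-(\hat w-\cR_2)/(c_gr)$ are therefore
\[M\cos(c_grt),\qquad M\sin(c_grt),\qquad M\sin(c_grt),\]
each up to $O(\alpha)+o(1)$. Also $\|\cR\|\lesssim\theta^{n/2+2}$ by \eqref{nl}. As $\alpha\theta t\to\infty$, the averages of $\cos^2(c_grt)$ and $\sin^2(c_grt)$ over the ball, with any weight $r^{2j}$, tend to $1/2$. Fixing $\alpha$ small compared with $|M|$, we obtain the lower bounds for $v$, $\nabla\psi$ and $w$. The bound for $U$ follows from $|\nabla\psi|\lesssim|U|$.

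If $n\ge2$, then $M'=0$, because $\widehat{\nabla y_0}$ is continuous and parallel to $\xi$. By \eqref{nl}--\eqref{I} and the bound on $\cN$, we have $\|v-v^0\|\lesssim\theta^{(n+1)/2}$, where $v^0$ is defined as in Step~2 also in the subcritical case. Dominated convergence in the variable $\xi/\theta$ completes the proof.
\end{proof}

\section{Finite-time blow-up for small data}\label{S8}

\begin{theorem}\label{Tblow}
Let $k\ne0$, let $g$ be bounded, and let $s$ be admissible. Assume either $b<\tau c^2$ and $n\ge1$, or {\rm(C)} and $n\in\{1,2\}$. Then for every $\varepsilon>0$ there are data in $C_c^\infty(\R^n)$ with $|\Psi_0|_s\le\varepsilon$ and $T_*<\infty$. If $b<\tau c^2$, one can also require $\|U_0\|_{L^1}\le\varepsilon$.
\end{theorem}

Replacing $\psi$ by $-\psi$ if necessary, we assume $k>0$. Fix a nonnegative radial $\varphi\in C_c^\infty$, supported in the unit ball and equal to $1$ for $|x|\le1/2$. The next lemma shows that a tiny short pulse blows up if it is amplified by a suitable background solution. In this section, bars denote the background.

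\begin{lemma}\label{Lblow}
Let $g$ be bounded. For large $T$, let $\bar\psi$ be a solution on $[0,T]\times\R^n$, depending on $T$ and only locally in $H^s$, with $\bar\psi_0=0$. Assume that for each $m$ the norm of $\bar v$ in $L^\infty(0,T;W^{m,\infty})$ stays bounded as $T\to\infty$. Assume also that $\gamma=k\bar v/\tau-\delta/(2\tau b)$ satisfies
\begin{equation}\label{ray}
\int_0^t\gamma(t',\sigma t'e_1)\dd t'\ge\kappa T^{-5/6}t-1\qquad(0\le t\le T).
\end{equation}
Put $\lambda=\exp(T^{1/7})$ and $d=\lambda^{-s}\varphi(\lambda x)$. Then, for large $T$, there is no solution on $[0,T]$ whose data agree with $(0,\bar\psi_1,\bar\psi_2+d)$ in $|x|<2\sigma T+2$.
\end{lemma}
\begin{proof}
Suppose that $\psi$ is such a solution. By Proposition~\ref{Ploc}(ii), the restriction of $v-\bar v$ to the cone $|x|<2\sigma T+2-\sigma t$ is supported in
\[Q=\{0\le t\le T,\ |x|\le\sigma t+1/\lambda\}.\]
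Let $u$ be its extension by zero. Subtracting the equations and integrating in time, we obtain $u(0)=0$ and
\begin{equation}\label{ueq}
\tau u_t+(1-2k\bar v)u-\mathcal E*\Delta u=\tau d+ku^2,
\end{equation}
where $\mathcal E(0)=b$ and $\mathcal E'(t)=c^2-\int_0^tg$. The adjoint of the operator on the left is
\[\mathcal P\Phi=-\tau\Phi_t+(1-2k\bar v)\Phi-\int_0^\infty\mathcal E(t')\Delta\Phi(t+t')\dd t'.\]
We construct a positive $\Phi$ for which $\mathcal P\Phi$ is very small.

\emph{The ansatz.} Let $\phi=\lambda(x_1-\sigma t)$ and $\mathcal T=\partial_t+\sigma\partial_1$, and let $\Delta'$ be the Laplacian in $x_2,\dots,x_n$. For a function $A$ on $[0,\infty)\times\R^n$, set
\[\mathcal JA(t,x)=2\sigma\lambda\int_0^\infty e^{-2\sigma\lambda t'}A(t+t',x-\sigma t'e_1)\dd t',\qquad\Theta=\frac{e^\phi\mathcal JA}{2\sigma\lambda},\qquad\Phi=-\Theta_t.\]
Then $(\partial_t-\sigma\partial_1)\Theta=-e^\phi A$, and so
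\[e^{-\phi}\Phi=A-\tfrac12(1+\lambda^{-1}\partial_1)\mathcal JA,\qquad\tau\Theta_{tt}-b\partial_1^2\Theta=-\tau e^\phi\mathcal TA.\]
Integrating by parts in $t'$, we find for $t\le T$ that
\begin{equation}\label{conj}
\begin{aligned}
e^{-\phi}\mathcal P\Phi={}&-\tau\mathcal TA+(1-2k\bar v)e^{-\phi}\Phi-\frac b{2\sigma\lambda}\Delta'\mathcal JA\\
&-\frac1{2\sigma\lambda}\int_0^\infty\mathcal E'(t')e^{-\sigma\lambda t'}\big((\lambda+\partial_1)^2+\Delta'\big)\mathcal JA(t+t')\dd t'.
\end{aligned}
\end{equation}
Extend $\gamma$ by zero for $t>T$, and define
\[\Gamma(t,x)=\int_0^t\gamma(t',x-\sigma(t-t')e_1)\dd t',\qquad[A]_m=\sup_{t,x}\sum_{|\alpha|\le m}e^\Gamma|\partial_x^\alpha A|.\]
The functions $\Gamma$, $\Gamma_t$ and their $x$-derivatives of any fixed order are $O(T)$, and $T\ll\lambda$. So the weight $e^\Gamma$ does not affect the exponential averages above. The mean value theorem gives $[\mathcal JA-A]_m\lesssim\lambda^{-1}([A]_{m+1}+[A_t]_m)$.

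Since $\mathcal E'(t')=c^2+O(t')$, the second term on the right of \eqref{conj} has leading part $(\frac12-k\bar v)A$, and the last has leading part $-c^2A/(2\sigma^2)$. These add up to $-\tau\gamma A$. Thus
\[e^{-\phi}\mathcal P\Phi=-\tau(\mathcal T+\gamma)A+\lambda^{-1}\mathcal SA\qquad(t\le T),\]
where $\mathcal S$ is linear, $\mathcal SA$ is set to zero for $t>T$, and
\[[\mathcal SA]_m+\lambda[e^{-\phi}\Phi-A/2]_m\lesssim[A]_{m+2}+[A_t]_m.\]

\emph{The amplitude.} Let $A_0=e^{-\Gamma}$, and solve successively
\[\tau(\mathcal T+\gamma)A_{j+1}=\mathcal SA_j,\qquad A_{j+1}(0)=0.\]
Integration along rays gives $[A_j]_m+[\partial_tA_j]_m\le T^{C(j,m)}$ by induction. The time derivative is read off from the transport equation, so no time regularity of $\bar v$ is needed.

Fix $j_0$ with $2j_0>s+n+1$, and take $A=\sum_{j\le j_0}\lambda^{-j}A_j$. Then $e^{-\phi}\mathcal P\Phi=\lambda^{-j_0-1}\mathcal SA_{j_0}$. Every power of $T$ is $o(\lambda)$. So for large $T$,
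\[\tfrac14e^{\phi-\Gamma}\le\Phi\le e^{\phi-\Gamma},\qquad|\Delta\Phi|\lesssim\lambda^2e^{\phi-\Gamma},\qquad|\mathcal P\Phi|\le\lambda^{-j_0}e^{\phi-\Gamma},\]
the last bound holding for $t\le T$.

\emph{The contradiction.} Let $\rho(t)=\min\{1,(T-t)_+\}$. Then
\[\mathcal P(\rho^2\Phi)=\rho^2\mathcal P\Phi-2\tau\rho\rho'\Phi+\int_0^\infty\mathcal E(t')\big(\rho(t)^2-\rho(t+t')^2\big)\Delta\Phi(t+t')\dd t'.\]
The difference in the integrand lies in $[0,\rho(t)^2]$ and vanishes unless $t+t'>T-1$. Moreover, $|\Delta\Phi(t+t')|\lesssim\lambda^2e^{-\sigma\lambda t'/2}e^{\phi(t)-\Gamma(t)}$. Hence
\[|\mathcal P(\rho^2\Phi)|\lesssim\rho\,e^{\phi-\Gamma}\big(\lambda^{-j_0}+\lambda1_{t\ge T-2}\big).\]
Testing \eqref{ueq} with $\rho^2\Phi$ and using Young's inequality, we obtain
\begin{equation}\label{test}
\tau\iint d\rho^2\Phi\le\frac1{4k}\iint_Q\frac{|\mathcal P(\rho^2\Phi)|^2}{\rho^2\Phi}\lesssim\iint_Qe^{\phi-\Gamma}\big(\lambda^{-2j_0}+\lambda^21_{t\ge T-2}\big).
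\end{equation}
Since $\Phi\gtrsim1$ for $t,|x|\le1/\lambda$, the left-hand side is at least $\kappa\lambda^{-s-n-1}$.

In $Q$ we have $\phi\le1$ and
\[|x-\sigma te_1|^2\le2\sigma t(\sigma t-x_1)+CT/\lambda.\]
Where $|x-\sigma te_1|\ge1/T$, this gives $\phi\le-\kappa\lambda T^{-3}$, while $|\Gamma|\lesssim T$. Where $|x-\sigma te_1|\le1/T$, \eqref{ray} and $|\nabla\Gamma|\lesssim T$ give $\Gamma\ge\kappa T^{-5/6}t-C$. So the right-hand side of \eqref{test} is at most a multiple of
\[T\lambda^{-2j_0}+\lambda^2e^{-\kappa T^{1/6}}+\lambda^3e^{-\kappa\lambda T^{-3}}=o(\lambda^{-s-n-1}).\]
This is a contradiction for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tblow}]
For a background $\bar\psi$ as in Lemma~\ref{Lblow}, take the data
\[\varphi\Big(\frac x{4\sigma T+4}\Big)(0,\bar\psi_1,\bar\psi_2)+(0,0,d).\]
Then $T_*\le T$. Since $\|d\|_{H^{s-1}}+\|d\|_{L^1}\to0$ as $T\to\infty$, it remains to find backgrounds whose truncated data tend to zero.

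If $b<\tau c^2$, take $\bar\psi=0$. Then $\gamma$ is a positive constant, so \eqref{ray} holds.

If (C) holds and $n=1$, take the exact solution $\bar\psi=T^{-5/6}t$. Then $\gamma=kT^{-5/6}/\tau$, and the truncated data have norm $O(T^{-1/3})$.

If (C) holds and $n=2$, let $\psi^*$ solve the \emph{one-dimensional} problem with data $(0,0,Z_0/\tau)$, where $Z_0(x)=T^{-5/6}\varphi(x/\sqrt T)$. For every fixed Sobolev index, these data have $\Lambda\lesssim T^{-1/3}$. By Theorem~\ref{Tdecay} and \eqref{bdd}, $\psi^*$ is global for large $T$, and each $x$-derivative of $v^*$ stays bounded. Since $\cM\lesssim\Lambda$, \eqref{app} and \eqref{vhi} give
\[v^*(t,x)=\frac12\sum_\pm\big(e^{\nu t\partial_x^2}Z_0\big)(x\pm c_gt)+O(\theta^2\Lambda+\theta\Lambda^2).\]
Here we removed the cutoff $\chi$ from $v^0$ at the cost of $O(e^{-\kappa t}\Lambda)$. Both terms of the sum are nonnegative, and $(e^{\nu t\partial_x^2}Z_0)(0)\gtrsim T^{-5/6}$ for $t\le T$. The integral of the error over $(0,T)$ is $O(T^{-1/6})$. Hence
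\[\int_0^tv^*(t',c_gt')\dd t'\ge\kappa T^{-5/6}t-CT^{-1/6}\qquad(0\le t\le T).\]
As $c_g<c=\sigma$, there is a unit vector $e\in\R^2$ with $e\cdot e_1=c_g/c$. The plane wave $\bar\psi(t,x)=\psi^*(t,x\cdot e)$ solves the two-dimensional problem, and $\bar v(t,cte_1)=v^*(t,c_gt)$. So \eqref{ray} holds. The truncated data and their derivatives are $O(T^{-5/6})$ and are supported in a set of area $O(T^{3/2})$. Their norm is therefore $O(T^{-1/12})$.
\end{proof}

Lemma~\ref{Lstd} and Theorems~\ref{Tsub}, \ref{Tdecay}, \ref{Tcrit} and \ref{Tblow} now give the classification announced in the introduction.

\begin{theorem}\label{Tmain}
Let $g$ be a standard kernel with $\int_0^\infty g<c^2$, and let $k\ne0$, $n\ge1$ and $s>\max\{n/2+2,3\}$.
\begin{itemize}
\item[(i)] All data with sufficiently small $|\Psi_0|_s$ have global solutions if and only if $b>\tau c^2$, or $b=\tau c^2$ and $n\ge3$.
\item[(ii)] All data with sufficiently small $|\Psi_0|_s+\|U_0\|_{L^1}$ have global solutions if and only if $b\ge\tau c^2$. These solutions decay as in Theorems~\ref{Tdecay} and \ref{Tsharp}.
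\end{itemize}
If $b\ne\tau c^2$, both statements hold for every admissible $s$.
\end{theorem}

\begin{remark}[On what remains open]
We do not claim that the Sobolev indices are optimal, nor that the loss $\eta$ in Theorem~\ref{Tcrit} is necessary. Theorem~\ref{Tsub} needs no decay of $g$ beyond integrability, but our decay rates use an exponential moment. The corresponding classification for the equation with the additional term $(|\nabla\psi|^2)_t$ is not addressed here.
\end{remark}

\end{document}
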